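# The kaleidoscope Yang–Baxter algebra of arbitrary order: normal form, words of every length, and representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yao determined the vanishing threshold for chained words and the structure of the kaleidoscope Yang–Baxter algebra for even order $N$. They left open the odd orders and the question of tame or wild type. We settle both, using a parameter-free normal form valid over any field with a primitive $N$th root of unity. For odd $N$ the threshold is $N$ and the algebra has dimension $2N^2-N+1$. The algebra is tame for $N=4$ and wild for every other $N\ge3$, and it is always Koszul. We also give a rank formula for words of every length, show that their leading terms are governed by covering systems of congruences, and find the exact threshold for kaleidoscopes in any dimension.

## 1. Introduction

### Setting

Let $K$ be a field and let $\omega\in K^\times$ have order $N\ge3$. Put
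$$g=\gcd(N,2),\qquad m=N/g,$$
so that $\omega^2$ has order $m$. On functions $f:\mathbb Z/N\to K$ define $(tf)(j)=f(j+1)$ and $(df)(j)=\omega^jf(j)$. For $u\in K^\times$ set
$$s=(ud-u^{-1}d^{-1})^{-1},\qquad T=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad \Lambda=\begin{pmatrix}s&s\\-s&-s\end{pmatrix}.$$
The inverse exists exactly when $u^2$ is not a power of $\omega^2$, that is, when $u^{2m}\neq1$. We assume this throughout.

Let $A$ be the unital algebra generated by $T$ and $\Lambda$, and put $S=K[T]$ and $J=A\Lambda A$. The *chained words* are
$$\Lambda(\mathbf k)=\Lambda T^{k_1}\Lambda\cdots T^{k_M}\Lambda,\qquad \mathbf k\in\mathbb Z^M,\quad M\ge1 .$$

### Previous results

For $K=\mathbb C$ and even $N$, Qiu, Guan and Yu [QGY] derived the Kaleidoscope Yang–Baxter equation (KYBE) $[T(1+\kappa\Lambda)]^N=1$. They conjectured that $\Lambda(\mathbf k)=0$ for $M\ge N/2$.

In the same setting, Wang and Yao [WY, Theorem 1.1] proved this conjecture and the following results.

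- For $M=N/2-1$, the word is nonzero if and only if $N/2\nmid jk_j$ for all $j$. It then has rank two.
- The algebra $A$ is a pullback of two incidence algebras, and its isomorphism type is independent of $u$. It has dimension $N^2-N+2$, radical $J$ and Loewy length $N/2+1$.
- The algebra has centre $\mathbb C$, a singular Cartan matrix, infinite global dimension and infinite representation type.

They also prove a threshold theorem over any field, conditional on the existence of a suitable flag. Their concluding section leaves open the presentation for odd $N$ and whether $A$ is tame or wild. I know of no later work on these questions.

### New results

Let
$$P=\{(i,c):-m<i\le m,\ 0\le c<g\}.$$
For $x=(i,c)$ define the *level* $|x|=|i|$, the sign $\operatorname{sgn}x=\operatorname{sgn}i$, and the *weight* $\operatorname{wt}x=i+cm\in\mathbb Z/N$. Write $x<y$ if $x$ and $y$ have the same $c$ and $|x|<|y|$. Write $x\lessdot y$ if moreover $|y|=|x|+1$.

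Each of the $g$ components of $P$ has levels $0,\dots,m$, of sizes $1,2,\dots,2,1$. It is the Bruhat order of the dihedral group of order $2m$. When $N$ is odd we identify $(i,0)$ with $i$.

Define $(i,c)^*=(i^*,\,c+1\bmod g)$, where $i^*=i-m$ for $i>0$ and $i^*=i+m$ for $i\le0$. Then
$$|x^*|=m-|x|,\qquad\text{and the fibres of }\operatorname{wt}\text{ are the }N\text{ pairs }\{x,x^*\}.\tag{1}$$

**Theorem 1 (structure for every order).**

(a) There is a basis $(v_x)_{x\in P}$ of $K^{2N}$, with matrix units $E_{xy}:v_y\mapsto v_x$, in which
$$T=\sum_x\omega^{\operatorname{wt}x}E_{xx},\qquad \Lambda=\sum_{\substack{x<y\\ |y|-|x|\text{ odd}}}\operatorname{sgn}(y)\,E_{xy}.\tag{2}$$
In particular, the pair $(T,\Lambda)$ is independent of $u$ up to simultaneous conjugation.

(b) We have $A=S\oplus J$, and $J$ is the radical of $A$. For $r\ge1$, the power $J^r$ has basis $\{E_{xy}:x<y,\ |y|-|x|\ge r\}$. Thus the Loewy length is $m+1$, and
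$$\dim A=g(2m^2-m+1),\qquad \dim J^r=g\bigl(1+2(m-r)(m-r+1)\bigr)\quad(1\le r\le m).$$

(c) The quiver of $A$ has vertex set $\mathbb Z/N$ and one arrow $a_{xy}:\operatorname{wt}y\to\operatorname{wt}x$ for each $x\lessdot y$. Defining relations are
$$a_{xy}a_{y^*z}=0,\qquad a_{xy}a_{yz}=a_{xy'}a_{y'z},$$
whenever the arrows involved exist.

(d) For odd $N$, the centre of $A$ is $K\oplus J^N\cong K[\varepsilon]/(\varepsilon^2)$, and the Cartan determinant is $2(-1)^{(N-1)/2}$.

For even $N$ and $K=\mathbb C$, parts (b) and (c) recover the presentation of [WY]. Part (a) strengthens their parameter independence from the abstract algebra to the operators themselves.

For the next theorem, put $[a]=\omega^a-\omega^{-a}$ and $n_j=m/\gcd(k_j,m)$. Let $\nu(\mathbf k)$ be the number of residues modulo $m$ lying in none of the progressions
$$j+n_j\mathbb Z,\qquad 1\le j\le M.\tag{3}$$
For $M<m$, define an upper triangular matrix $Q=(Q_{pq})_{0\le p,q<m-M}$ by
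$$Q_{pq}=\sum_{\substack{p+1=r_1<\dots<r_M=q+M\\ \text{all }r_{j+1}-r_j\text{ odd}}}\ \prod_{j=1}^M[k_jr_j].$$

**Theorem 2 (words of every length).**

(a) If $M\ge m$, then $\Lambda(\mathbf k)=0$. If $M<m$, then $\operatorname{rank}\Lambda(\mathbf k)=g\operatorname{rank}Q$.

(b) For $M<m$,
$$g\,\nu(\mathbf k)\le\operatorname{rank}\Lambda(\mathbf k)\le g(m-M).$$
The upper bound is attained if and only if $\nu(\mathbf k)=m-M$. This holds for $\mathbf k=(1,\dots,1)$, so the vanishing threshold is exactly $m$.

(c) The class of $\Lambda(\mathbf k)$ in $J^{M+1}/J^{M+2}$ is zero if and only if the progressions (3) cover $\mathbb Z$.

(d) The rank equals $g\,\nu(\mathbf k)$ if $M\ge m-2$, if all $n_j$ are equal, or if $m$ is prime. In particular, for $M=m-1$ the word is nonzero if and only if $m\nmid jk_j$ for all $j$, and it then has rank $g$.

(e) The range $M\ge m-2$ in (d) is best possible. For $N=240$ and $M=m-3$, there are a zero word and a nonzero word with the same $(n_1,\dots,n_M)$.

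**Theorem 3 (representation type and resolutions).**

(a) If $K$ is algebraically closed, then $A$ is tame of infinite type for $N=4$, and wild for every other $N\ge3$.

(b) With the grading $\deg S=0$ and $\deg E_{xy}=|y|-|x|$, the algebra $A$ is Koszul.

(c) For every simple right $A$-module, the number of indecomposable summands in the $p$th term of its minimal projective resolution lies between two positive constant multiples of $\gamma^p$, where
$$\gamma=\cos\frac\pi m+\sqrt{3+\cos^2\frac\pi m}.$$

**Theorem 4 (failure of the KYBE in odd order).** Let $N$ be odd.

(a) For $\kappa_1,\dots,\kappa_N\in K$, the identity $T(1+\kappa_1\Lambda)\cdots T(1+\kappa_N\Lambda)=1$ holds only if all $\kappa_j$ are zero.

(b) Let $K=\mathbb C$ and $\kappa\in\mathbb R\setminus\{0\}$. The Jordan form of $U=T(1+\kappa\Lambda)$ consists of one $2\times2$ block for each $N$th root of unity. Hence $U^N-1$ has square zero and rank $N$.

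Finally, Theorem 5 in Section 6 treats an arbitrary finite set of mirrors in any dimension. It shows that the threshold is the number of reflections in the group generated by the mirrors.

The idea behind all these results is that, after a sign change, $\Lambda$ is a divided difference operator in the sense of Bernstein–Gelfand–Gelfand [BGG] and Demazure [D]. The connection between delta potentials and such operators goes back to Gutkin [Gu] and Heckman–Opdam [HO]. A related polynomial divided difference is used in [WY].

## 2. Proof of Theorem 1

**(a)** Regard $K^{2N}$ as the space of functions on $\{\pm1\}\times\mathbb Z/N$. Put $z=z(\epsilon,j)=(u\omega^j)^\epsilon$. Then
$$(Tf)(\epsilon,j)=f(\epsilon,j+\epsilon),\qquad (\Lambda f)(\epsilon,j)=\frac{f(1,j)+f(-1,j)}{z-z^{-1}}.$$
Define
$$v_{i,c}(\epsilon,j)=\epsilon\,\omega^{cmj}z^i .$$
Since $z(\epsilon,j+\epsilon)=\omega z(\epsilon,j)$ and $\omega^m=\omega^{-m}$, we have $Tv_{i,c}=\omega^{i+cm}v_{i,c}$. Moreover,
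$$\Lambda v_{i,c}=\epsilon\,\omega^{cmj}\,\frac{z^i-z^{-i}}{z-z^{-1}}=\operatorname{sgn}(i)\sum_{\substack{|h|<|i|\\ i-h\text{ odd}}}v_{h,c}.$$
These are the formulas (2), once we know that the $v_{i,c}$ form a basis.

Consider the $2m$ points $(\epsilon,j)$ with $j$ in a fixed class modulo $g$. The function $z$ is injective on them. This is clear for points with the same $\epsilon$. An equality $u\omega^j=u^{-1}\omega^{-j'}$ with $j\equiv j'\pmod g$ would give $u^{2m}=\omega^{-m(j+j')}=1$, which is excluded.

By the Vandermonde determinant, the functions $\epsilon z^i$ with $-m<i\le m$ form a basis of the functions on these $2m$ points. This finishes the case $g=1$. If $g=2$, then $\operatorname{char}K\ne2$ and $\omega^{mj}=(-1)^j$. The functions $\frac12(v_{i,0}\pm v_{i,1})$ are then the bases just found for even and odd $j$, extended by zero.

**(b)** By (1), the spectral idempotents of $T$ are
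$$e_{\operatorname{wt}x}=E_{xx}+E_{x^*x^*}.$$
They span $S\cong K^N$. Let $\mathfrak n$ be the span of the $E_{xy}$ with $x<y$. Then $S\oplus\mathfrak n$ is an algebra, and $\mathfrak n$ is a nilpotent ideal of it containing $\Lambda$. Hence $A\subseteq S\oplus\mathfrak n$ and $J\subseteq\mathfrak n$.

For $x\lessdot y$ we claim that
$$e_{\operatorname{wt}x}\,\Lambda\, e_{\operatorname{wt}y}=\operatorname{sgn}(y)E_{xy}.\tag{4}$$
We must check that three entries of $\Lambda$ vanish.

- The entry $(x^*,y^*)$ vanishes because $|x^*|>|y^*|$.
- For even $N$, the entries $(x,y^*)$ and $(x^*,y)$ join different components of $P$, so they vanish.
- For odd $N$, the involution $*$ changes the parity of the level. These two entries then have even level difference, so they vanish.

This proves (4). Every $E_{xy}$ with $x<y$ is a product of such matrix units along a saturated chain. Therefore $J=\mathfrak n$ and $A=S\oplus J$. Since $J$ is nilpotent and $A/J\cong K^N$, the ideal $J$ is the radical.

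The stated basis of $J^r$ follows by multiplying matrix units. Each component of $P$ has $4(m-r)$ pairs $x<y$ at level distance $r$ for $1\le r<m$, and one pair at distance $m$. Summing these counts gives the dimensions.

**(c)** The $E_{xy}$ with $x\lessdot y$ give a basis of $J/J^2$, and they satisfy the stated relations.

By the first relation, a path of positive length is zero unless it comes from a saturated chain in $P$. Two saturated chains with the same endpoints are connected by changing one element at a time, so the second relation identifies them. Thus the algebra defined by the presentation has dimension at most $\dim A$. It surjects onto $A$, so the two are isomorphic.

**(d)** Since $A$ is graded, the components $\xi_0\in S$ and $\xi_1\in J$ of a central element are both central.

The element $\xi_0$ commutes with every $E_{0y}$, $y\ne0$, so it is a scalar. The element $\xi_1$ commutes with every $e_a$, so $\xi_1=\sum_{x<x^*}c_xE_{xx^*}$. For an index $x\ne0$ in this sum,
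$$c_xE_{0x^*}=E_{0x}\xi_1=\xi_1E_{0x}=0 .$$
Hence $\xi_1\in KE_{0N}=J^N$. Conversely, $E_{0N}$ commutes with $S$ and annihilates $J$ on both sides, so it is central.

Now let $C_{ab}=\dim e_aAe_b$. The four pairs $(x,y)$ with weights $(a,b)$ form two orbits under $(x,y)\mapsto(x^*,y^*)$. An orbit contains exactly one pair with $x<y$, unless $|x|=|y|$, in which case it contains none. There is one orbit of the latter kind if $a=\pm b$, and there are none otherwise.

Counting also $e_a$ when $a=b$, we obtain $C_{ab}=1$ if $a=-b\ne0$, and $C_{ab}=2$ otherwise. Subtracting row $0$ from the other rows gives
$$\det C=2\left(\det\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\right)^{(N-1)/2}=2(-1)^{(N-1)/2}.\qquad\square$$

## 3. Proof of Theorem 2

If $g=2$, then on the two components of $P$ the matrices of $\Lambda$ agree and those of $T$ differ by a sign. It therefore suffices to work on the component $c=0$ and multiply ranks by $g$.

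Write $v_i=v_{i,0}$ and $f=\sum f_iv_i$. Put
$$\chi_r=\Lambda v_r\quad(1\le r\le m),\qquad \psi_r(f)=\sum_{\substack{|i|>r\\ i-r\text{ odd}}}\operatorname{sgn}(i)f_i\quad(r\ge0).$$
By (2),
$$\Lambda f=\sum_{|i|<m}\psi_{|i|}(f)\,v_i.\tag{5}$$
The vectors $\chi_1,\dots,\chi_{m-1}$ are linearly independent, because the highest level occurring in $\chi_r$ is $r-1$. The functionals $\psi_1,\dots,\psi_{m-1}$ are linearly independent, because the lowest level occurring in $\psi_r$ is $r+1$.

**(a)** We have $\Lambda v_0=0$ and $\Lambda v_{-r}=-\chi_r$ for $0<r<m$. Hence (5) gives
$$\Lambda T^k\Lambda f=\sum_{r=1}^{m-1}[kr]\,\psi_r(f)\,\chi_r .$$
Taking $f=v_{r'}$ yields
$$\Lambda T^k\chi_{r'}=\sum_{\substack{0<r<r'\\ r'-r\text{ odd}}}[kr]\,\chi_r .$$
By induction on $M$,
$$\Lambda(\mathbf k)f=\sum_{\substack{0<r_1<\dots<r_M<m\\ \text{all }r_{j+1}-r_j\text{ odd}}}\Bigl(\prod_j[k_jr_j]\Bigr)\psi_{r_M}(f)\,\chi_{r_1}.$$
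For $M\ge m$ the sum is empty. For $M<m$ it reads
$$\Lambda(\mathbf k)f=\sum_{p,q}Q_{pq}\,\psi_{q+M}(f)\,\chi_{p+1}.\tag{6}$$
The rank formula follows from the two independence statements.

**(b)** The diagonal entries of $Q$ are
$$Q_{pp}=\prod_{j=1}^M[k_j(p+j)].$$
For even $N$, these products appear as leading coefficients in [WY, Lemma 5.1].

Now $[k_jr]=0$ if and only if $m\mid k_jr$, that is, $n_j\mid r$. So $Q_{pp}\ne0$ if and only if $-p$ lies in none of the progressions (3).

As $p$ runs over $0,\dots,m-M-1$, the number $-p$ runs over all residues modulo $m$ other than $1,\dots,M$. The residues $1,\dots,M$ are always covered by (3). Hence $Q$ has exactly $\nu(\mathbf k)$ nonzero diagonal entries. Since $Q$ is triangular of size $m-M$, part (b) follows.

**(c)** If $M\ge m$, both conditions hold. Let $M<m$. The $(p,q)$ term of (6) involves only matrix units $E_{xy}$ with $|x|\le p$ and $|y|\ge q+M+1$. By Theorem 1(b), modulo $J^{M+2}$ the word equals
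$$\sum_pQ_{pp}\sum_{\substack{x<y\\ |x|=p,\ |y|=p+M+1}}\pm E_{xy}.$$
This class is zero exactly when all $Q_{pp}$ vanish, that is, when $\nu(\mathbf k)=0$. As every $n_j$ divides $m$, this says that (3) covers $\mathbb Z$.

**(d)** For $M\ge m$, both sides are zero. For $M<m$, the entry $Q_{pq}$ vanishes unless $q-p$ is even. So $Q$ is diagonal when $m-M\le2$, and its rank is $\nu(\mathbf k)$.

If some $n_j=1$, then the word and $\nu(\mathbf k)$ are both zero.

Suppose that all $n_j$ equal $n\ge2$, and put $h=m/n$. Then $k_j=hk_j'$ with $\gcd(k'_j,n)=1$. For $0\le b<h$, the functions supported on $\{\pm1\}\times(b+h\mathbb Z)$ form a subspace stable under $T^h$ and $\Lambda$. On this subspace, the two operators are the generators for order $gn$, root $\omega^h$ and parameter $u\omega^b$.

By (a) and (b), each of these $h$ subspaces contributes $g\max(n-M,0)$ to the rank. Since $\nu(\mathbf k)=h\max(n-M,0)$, the rank is $g\,\nu(\mathbf k)$.

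If $m$ is prime, one of the last two cases applies.

**(e)** Let $N=240$, so that $m=120$. Take $M=117$ and
$$\mathbf k=(40,\,15,\,60,\,k,\,24,\,1,\dots,1),\qquad k\in\{15,45\}.$$
For both choices, $(n_j)=(3,8,2,8,5,120,\dots,120)$.

The matrix $Q$ has size three. Its entries $Q_{00}$, $Q_{11}$, $Q_{22}$ vanish because of the factors with $j=5$, $3$, $1$ respectively. Only $Q_{02}$ can be nonzero.

A sequence contributing to $Q_{02}$ starts at $r_1=1$ and has one gap equal to three, with all other gaps equal to one. Terms with $r_5=5$ vanish. In the remaining terms, $r_j=j+2$ for $j\ge5$, and
$$(r_2,r_3,r_4)\in\{(4,5,6),\ (2,5,6),\ (2,3,6),\ (2,3,4)\}.$$
Since $\omega^{120}=-1$, we have $[300]=[60]=-[180]$, so the two middle terms cancel. Thus
$$Q_{02}=[40]\,[60]\,[168]\Bigl(\prod_{r=8}^{119}[r]\Bigr)\bigl([60][6k]-[30][4k]\bigr).$$
The factors before the last one are nonzero. Since $[90]=[270]=[30]$, the last factor is $0$ for $k=15$ and $2[30][60]\ne0$ for $k=45$. $\square$

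## 4. Proof of Theorem 3

### (a) Representation type

The *separated quiver* of $A$ has two copies $a,a'$ of each vertex, and an arrow $a\to b'$ for each arrow $a\to b$. We use the following results, for algebraically closed $K$.

- The algebra $A/J^2$ is stably equivalent to the path algebra of the separated quiver [ARS, §X.2]. The two therefore have the same representation type [Kr].
- The path algebra of a connected acyclic quiver has finite type only for Dynkin graphs. It is wild unless the graph is Dynkin or Euclidean [ARS, Ch. VIII], [Na].
- A special biserial algebra is not wild [WW]. Here *special biserial* means that each vertex has at most two incoming and two outgoing arrows, and that each arrow has nonzero product with at most one arrow on each side.

Let $N\ne4$, so that $m\ge3$. The covers $(0,0)\lessdot(\pm1,0)$ give arrows $\pm1\to0$. Applying $*$ to the four covers $(\pm1,0)\lessdot(\pm2,0)$ gives four covers in the opposite direction. These give arrows from each of $\pm1$ to each of $\pm2$.

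Modulo $N$ we have $1\ne-1$, and $0,2,-2$ are distinct. So the separated quiver contains the complete bipartite graph $K_{2,3}$. This graph has two independent cycles, so it lies in no Dynkin or Euclidean graph. Hence $A/J^2$ is wild, and so is $A$.

Let $N=4$. Then $P$ consists of two diamonds. Every vertex of the quiver has two incoming and two outgoing arrows, and every cover lies in exactly one maximal chain of $P$. By Theorem 1(c), the algebra $A$ is special biserial. The arrows from $\pm1$ to $0$ and $2$ form a four-cycle in the separated quiver, so $A$ has infinite type.

### (b) Koszulity

We adapt the order-complex argument used for incidence algebras [Po, Wo]. We must show that $\operatorname{Tor}^A_p(S,S)$ is concentrated in internal degree $p$ [BGS, §2.1].

These groups are the homology of the reduced bar complex $J^{\otimes_Sp}$. Its differential is the alternating sum of the multiplications of adjacent factors. For $p\ge1$, a basis consists of the tensors
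$$E_{x_1y_1}\otimes\cdots\otimes E_{x_py_p},\qquad x_i<y_i,\quad x_{i+1}\in\{y_i,y_i^*\}.$$

Cut such a tensor wherever $x_{i+1}=y_i^*$. Each piece is a chain in $P$. The endpoints of the pieces form an *itinerary*, meaning a sequence
$$(a_1<b_1),\ \dots,\ (a_k<b_k)\qquad\text{with }a_{i+1}=b_i^* .$$
Its *length* $\sum_i(|b_i|-|a_i|)$ is the internal degree of the tensor.

Multiplication across a cut is zero, so the differential preserves the itinerary. In positive degrees, the bar complex is therefore the direct sum over itineraries of the complexes
$$C(a_1,b_1)\otimes\cdots\otimes C(a_k,b_k).$$
Here $C_p(a,b)$ is spanned by the chains $a=z_0<\dots<z_p=b$.

The complex $C(a,b)$ is the augmented chain complex of the order complex of the open interval $(a,b)$, shifted by two. Put $r=|b|-|a|$. That order complex is the join of $r-1$ two-point sets, which is the sphere $S^{r-2}$ (empty if $r=1$). So the homology of $C(a,b)$ is one-dimensional and lies in degree $r$.

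By the Künneth formula, each itinerary contributes one dimension, in homological degree equal to its length. This proves (b).

### (c) Growth of resolutions

For $0\le\ell<m$, let $\beta_p(\ell)$ count the itineraries of length $p$ starting at a given element of level $\ell$. Set $\beta_0(\ell)=1$. All these numbers are positive.

Put $\mu_i=2$ for $0<i<m$, and $\mu_m=1$. Removing the first interval of an itinerary gives, for $p\ge m$,
$$\beta_p(\ell)=\sum_{r=1}^{m-\ell}\mu_{\ell+r}\,\beta_{p-r}(m-\ell-r).\tag{7}$$

Let $\theta=\pi/m$, so that $\gamma^2=2\gamma\cos\theta+3$. Define
$$h(\ell)=\gamma\sin((\ell+1)\theta)+\sin(\ell\theta)>0\qquad(0\le\ell<m).$$
Then $h(m-1-\ell)=\gamma\sin(\ell\theta)+\sin((\ell+1)\theta)$. Using the identity $\sin((\ell+2)\theta)+\sin(\ell\theta)=2\cos\theta\,\sin((\ell+1)\theta)$, we obtain
$$\gamma h(m-1)=h(0),\qquad \gamma h(\ell)=2h(m-1-\ell)+h(\ell+1)\quad(0\le\ell\le m-2).$$
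Downward induction on $\ell$ now gives
$$h(\ell)=\sum_{r=1}^{m-\ell}\mu_{\ell+r}\,\gamma^{-r}h(m-\ell-r).$$
So $\gamma^ph(\ell)$ is a positive solution of (7).

Choose $c_1,c_2>0$ such that
$$c_1\gamma^ph(\ell)\le\beta_p(\ell)\le c_2\gamma^ph(\ell)$$
for all $p<m$ and all $\ell$. The coefficients in (7) are nonnegative, so these bounds hold for all $p$.

For the simple module $e_aS$ and $p\ge1$, the number of summands in question is
$$\dim\operatorname{Tor}_p^A(e_aS,S)=\sum_{\operatorname{wt}x=a,\ |x|<m}\beta_p(|x|).$$
By (1), this sum has one or two terms. This proves (c). $\square$

## 5. Proof of Theorem 4

For even $N$, the normal form explains the KYBE directly. On each component of $P$, the matrix $T(1+\kappa\Lambda)$ is triangular, and its diagonal entries are the $N$ distinct $N$th roots of unity. For odd $N$ there is only one component, and each eigenvalue occurs in it twice.

**(a)** Since $T^N=1$, the product equals $\prod_{j=1}^N(1+\kappa_jT^j\Lambda T^{-j})$. For $1\le r\le N$, its entry at the cover $(1-r)\lessdot r$ is
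$$\sum_{j=1}^N\kappa_j\,\omega^{j(1-2r)},$$
because elements of $J^2$ have zero entries at covers. As $N$ is odd, $1-2r$ runs through all residues modulo $N$. If the product is $1$, then all Fourier coefficients of $(\kappa_j)$ vanish, so all $\kappa_j$ vanish.

**(b)** It suffices to show that every eigenspace of $U$ is one-dimensional. Let the eigenvalue be $\zeta=\omega^x=\omega^{x^*}$, with $\ell=|x|<N/2$. Suppose $Uf=\zeta f$, and put $\phi_r=\psi_r(f)$. By (5),
$$(\zeta\omega^{-i}-1)f_i=\kappa\,\phi_{|i|}\qquad(i\in P).\tag{8}$$

The coefficient on the left vanishes only for $i=x$ and $i=x^*$. Also, $\phi_r$ depends only on coordinates of level greater than $r$. By downward induction on the level, $f$ is determined by $f_x$ and $f_{x^*}$, and
$$\phi_{N-\ell}=0,\qquad \phi_{N-\ell-1}=\pm f_{x^*}.$$
It remains to show that $f_{x^*}=0$.

For $\ell<r<N-\ell$, equation (8) gives
$$\phi_{r-1}-\phi_{r+1}=f_r-f_{-r}=a_r\phi_r,\qquad a_r=\frac{\kappa(\omega^r-\omega^{-r})}{\zeta+\zeta^{-1}-\omega^r-\omega^{-r}}.$$
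With $B_r=\begin{pmatrix}a_r&1\\1&0\end{pmatrix}$, it follows that
$$\binom{\phi_\ell}{\phi_{\ell+1}}=B_{\ell+1}\cdots B_{N-\ell-1}\binom{\pm f_{x^*}}{0}.$$

Since $\kappa$ is real, $a_r$ is purely imaginary. Also $a_{N-r}=-a_r$, so $B_{N-r}$ is the conjugate transpose $B_r^\dagger$. The matrix product is therefore $YY^\dagger$, where
$$Y=B_{\ell+1}\cdots B_{(N-1)/2}$$
is invertible (an empty product is the identity). Hence $\phi_\ell=\pm(YY^\dagger)_{11}f_{x^*}$ with $(YY^\dagger)_{11}>0$.

Equation (8) at $i=x$ says that $\phi_\ell=0$. Thus $f_{x^*}=0$. $\square$

## 6. Kaleidoscopes in any dimension

Let $\Sigma$ be a finite nonempty set of unit vectors in a Euclidean space $V$. Let $W$ be the group generated by the reflections $\sigma_\alpha$, $\alpha\in\Sigma$. Let $\Gamma\subset O(V)$ be a finite group preserving $\Sigma\cup-\Sigma$, and put $G=\Gamma W$.

Fix $\lambda\in V\otimes\mathbb C$ such that $\langle\alpha,h\lambda\rangle\ne0$ for all $\alpha\in\Sigma$ and $h\in G$, where the form is extended bilinearly. On functions $f:G\to\mathbb C$ define
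$$(\Lambda_\alpha f)(h)=\frac{f(h)+f(\sigma_\alpha h)}{\langle\alpha,h\lambda\rangle},\qquad (T_\eta f)(h)=f(\eta^{-1}h)\quad(\eta\in\Gamma).$$
The operator $1+\kappa\Lambda_\alpha$ is the rule that transports Bethe amplitudes across a delta mirror; see [QGY, §2] for the plane.

**Theorem 5.**

(a) If $W$ is infinite, there are nonzero products of the $\Lambda_\alpha$ of every length.

(b) Suppose $W$ is finite and contains $L$ reflections. Every product of $L+1$ of the $\Lambda_\alpha$ is zero. Some product of $L$ of them is nonzero, and every such nonzero product has rank $[G:W]$.

(c) In case (b), the radical of the algebra generated by all $T_\eta$ and $\Lambda_\alpha$ is the ideal generated by the $\Lambda_\alpha$. The Loewy length is $L+1$.

To recover the planar model with $\omega=e^{2\pi i/N}$, let $\varrho$ be the rotation by $2\pi/N$. Take
$$\Gamma=\langle\varrho\rangle,\qquad \alpha=(0,1),\qquad \Sigma=\Gamma\alpha,\qquad \lambda=2i(\cos\vartheta,\sin\vartheta),\qquad u=e^{i\vartheta}.$$
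Identify $\varrho^j$ with $(1,j)$ and $\sigma_\alpha\varrho^j$ with $(-1,j)$. Then $T=T_{\varrho^{-1}}$, $\Lambda=\Lambda_\alpha$, $L=m$ and $[G:W]=g$.

The proof reduces the theorem to classical invariant theory. When $\Sigma$ is a simple system, the facts about divided differences used below are those of [BGG, D]. For related questions about other generating sets, see [EJY].

*Proof.* **(a)** Since $W$ is infinite, for every $p$ some element $w$ has a shortest expression $w=\sigma_{\alpha_p}\cdots\sigma_{\alpha_1}$ of length $p$. Let $\delta_w$ be its indicator function, and expand $(\Lambda_{\alpha_1}\cdots\Lambda_{\alpha_p}\delta_w)(1)$ as a sum over subwords. Only the full word has product $w$, and its coefficient is nonzero.

**(b)** Let $R$ be the ring of polynomial functions on $V\otimes\mathbb C$. Let $I$ be the ideal generated by the homogeneous $W$-invariants of positive degree. We use three standard facts [H, §§1.12, 1.14 and Ch. 3].

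1. Every reflection in $W$ is conjugate to some $\sigma_\alpha$ with $\alpha\in\Sigma$.
2. The pointwise stabilizer of a subset of $V$ is generated by reflections.
3. The quotient $R/I$ vanishes above degree $L$ and is one-dimensional in degree $L$.

Choose a homogeneous polynomial $\Delta\notin I$ of degree $L$. By the third fact, the space $H=R_{<L}\oplus\mathbb C\Delta$ generates $R$ as an $R^W$-module.

The operators
$$\partial_\alpha F=\frac{F-F\circ\sigma_\alpha}{\langle\alpha,\cdot\rangle}$$
lower degree by one. They are $R^W$-linear, so they preserve $I$.

The $\Lambda_\alpha$ act separately on the functions on each coset $Wh$. For $F\in R$, define a function on this coset by
$$\widetilde F(h')=\det(h')\,F(h'\lambda).$$
Then $\Lambda_\alpha\widetilde F=\widetilde{\partial_\alpha F}$.

By the first fact, $h\lambda$ lies on no mirror of $W$. The second fact, applied to its real and imaginary parts, shows that its stabilizer in $W$ is trivial. By interpolation, $F\mapsto\widetilde F$ is surjective. Invariants are constant on the orbit, so this map is already surjective on $H$.

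A product of $L+1$ operators $\partial_\alpha$ kills $H$, which proves the vanishing statement. A product $D$ of $L$ of them kills $R_{<L}$ and sends $\Delta$ to a constant. If $D\Delta=0$, the corresponding product of the $\Lambda_\alpha$ is zero. Otherwise it has rank one on every coset, and hence total rank $[G:W]$.

It remains to find $D$ with $D\Delta\ne0$. Suppose that $F$ is homogeneous of positive degree and $\partial_\alpha F\in I$ for all $\alpha\in\Sigma$. Then every $\sigma_\alpha$ fixes $F$ modulo $I$. So $F$ is congruent to its $W$-average, which lies in $I$.

Consequently, for each homogeneous $F\notin I$ of positive degree, there is $\alpha\in\Sigma$ with $\partial_\alpha F\notin I$. Applying this $L$ times, starting from $\Delta$, produces a nonzero constant.

**(c)** We have $T_\eta\Lambda_\alpha T_\eta^{-1}=\Lambda_{\eta\alpha}$ and $\Lambda_{-\alpha}=-\Lambda_\alpha$. So in any word, all factors $T_\eta$ can be moved to the right. By (b), the ideal generated by the $\Lambda_\alpha$ has nilpotency index exactly $L+1$. The quotient by this ideal is a quotient of the semisimple algebra $\mathbb C\Gamma$, so the ideal is the radical. $\square$

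In dimension three and higher, Theorem 5 determines the threshold and the radical. We do not claim an analogue of the explicit presentation in Theorem 1.

## References

- [ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge Univ. Press, 1995.
- [BGG] I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, *Russian Math. Surveys* 28 (1973).
- [BGS] A. Beilinson, V. Ginzburg, W. Soergel, Koszul duality patterns in representation theory, *J. Amer. Math. Soc.* 9 (1996).
- [D] M. Demazure, Invariants symétriques entiers des groupes de Weyl et torsion, *Invent. Math.* 21 (1973).
- [EJY] B. Elias, D. Juteau, B. Young, Frobenius extensions and the exotic nilCoxeter algebra for $G(m,m,3)$, arXiv:2412.18678.
- [Gu] E. Gutkin, Integrable systems with delta-potential, *Duke Math. J.* 49 (1982).
- [H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge Univ. Press, 1990.
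- [HO] G. J. Heckman, E. M. Opdam, Yang's system of particles and Hecke algebras, *Ann. of Math.* 145 (1997).
- [Kr] H. Krause, Stable equivalence preserves representation type, *Comment. Math. Helv.* 72 (1997).
- [Na] L. A. Nazarova, Representations of quivers of infinite type, *Izv. Akad. Nauk SSSR Ser. Mat.* 37 (1973).
- [Po] P. Polo, On Cohen–Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties, *Bull. London Math. Soc.* 27 (1995).
- [QGY] W.-J. Qiu, X.-W. Guan, Y.-C. Yu, Kaleidoscope Yang–Baxter equation for Gaudin's kaleidoscope models, arXiv:2601.13596.
- [Wo] D. Woodcock, Cohen–Macaulay complexes and Koszul rings, *J. London Math. Soc.* 57 (1998).
- [WW] B. Wald, J. Waschbüsch, Tame biserial algebras, *J. Algebra* 95 (1985).
- [WY] Q. Wang, Z. Yao, Exact chained-word threshold and monotone-path structure in the even root-of-unity Kaleidoscope Yang–Baxter algebra, arXiv:2609.39262.
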